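# A pigeonhole proof of the Cao–Shao dichotomy for almost proximal extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Shao proved that an almost proximal extension of minimal flows either has a finite fibre or has an uncountable strongly scrambled set in a generic fibre. We give a short direct proof using only compactness, Baire category and Mycielski's theorem. It rests on one count: if almost periodic subsets of a fibre have at most $N$ points, then the space of pairs lying in a common generic fibre contains at most $N$ disjoint nonempty invariant open sets. The proof also gives a stronger conclusion.

## 1. Introduction

A *flow* is a nonempty compact metric space on which a fixed infinite countable group $T$ acts by homeomorphisms. Products carry the diagonal action. A flow is *minimal* if every orbit is dense. In that case, finitely many translates of any nonempty open set cover the space.

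Throughout, $\pi\colon X\to Y$ is an extension of minimal flows, that is, a continuous equivariant surjection. We write $d$ for the metric of $X$ and $X_y=\pi^{-1}(y)$.

A pair $z=(x,x')$ is *proximal* if $\inf_{t\in T}d(tx,tx')=0$. It is *recurrent* if $\{t: tz\in W\}$ is infinite for every neighbourhood $W$ of $z$. A set is *strongly scrambled* if all its pairs of distinct points are proximal and recurrent. A set is *almost periodic* if every finite tuple of its points has minimal orbit closure.

The extension is *almost proximal* if, in each fibre, the almost periodic subsets have bounded finite cardinality. It is *almost finite to one* if some fibre is finite.

**Theorem 1** (Cao–Shao [4, Theorem 5.2]). *If $\pi$ is almost proximal, then either $\pi$ is almost finite to one, or $X_y$ contains an uncountable strongly scrambled set for a residual set of $y\in Y$.*

We use the hypothesis at only one fibre:

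> **(H)** There are $y_*\in Y$ and $N\in\mathbb N$ such that every almost periodic subset of $X_{y_*}$ has at most $N$ points.

**Theorem 2.** *Assume (H), and assume that no fibre is finite. Then there is $\delta>0$ such that, for a residual set of $y\in Y$, the fibre $X_y$ has a dense subset $K_y$ with the following properties:*

1. *$K_y$ is a countable union of Cantor sets;*
2. *every pair of distinct points of $K_y$ is recurrent;*
3. *every pair of points of $K_y$ at distance less than $\delta$ is proximal.*

Any Cantor subset of $K_y$ of diameter less than $\delta$ is strongly scrambled, so Theorem 2 implies Theorem 1.

### Previous work

Glasner [7] showed that minimal proximal flows are weakly mixing, and van der Woude [10] extended this to open proximal extensions. Akin, Glasner, Huang, Shao and Ye [2] combined van der Woude's theorem with the Kuratowski–Ulam and Mycielski theorems to obtain the proximal case $N=1$ of Theorem 1. Dai [5] treats Li–Yorke chaos for a different class, the non-PI extensions.

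The only earlier proof of Theorem 1 that I know is the original one, which reduces to the proximal case:

- Using the algebra of the universal minimal flow, it replaces $\pi$ by a regular extension.
- It factors that extension into a finite-to-one equicontinuous part and a proximal part.
- It makes the proximal part open by a hyperspace construction, the O-diagram.
- It applies van der Woude's theorem, and then the theorem of [2] on open weakly mixing extensions.
- It carries the resulting scrambled set back through the three constructions, using idempotents to lift it through the equicontinuous part.

### What is new

The new ingredient is the count in Proposition 3. It replaces all five steps above, including the proximal case. No enveloping semigroups, hyperspaces or structure theorems are needed. The density of $K_y$ and the uniform constant $\delta$ strengthen Theorem 1 and need no additional argument.

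Apart from Baire's theorem and the existence of minimal subsets, the only result used without proof is the following one, on which the earlier proof also relies.

**Mycielski's theorem** ([9]; see also [2, §4]). *Let $E$ be a nonempty compact metric space without isolated points, and let $G\subseteq E^2$ be residual. Then there is a dense set $K\subseteq E$, a countable union of Cantor sets, such that $(x,x')\in G$ for all distinct $x,x'\in K$.*

## 2. Three standard facts

Facts (A), (B) and (C) are classical; see [6], [3, Chapter 1] and [8, Theorem A.1], respectively. We include their proofs.

Call $y\in Y$ *good* if $\pi(U)$ is a neighbourhood of $y$ for every open $U\subseteq X$ meeting $X_y$. The set $Y_0$ of good points is invariant.

**(A)** *$Y_0$ is residual in $Y$.*

*Proof.* Let $B$ range over a countable base of $X$. The closed sets $\pi(\overline B)$ have nowhere dense boundaries. Suppose that $y$ lies on none of these boundaries, and that $x\in U\cap X_y$ with $U$ open. Choose $B$ with $x\in\overline B\subseteq U$. Then $y\in\operatorname{int}\pi(\overline B)\subseteq\pi(U)$. ∎

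**(B)** *If $\phi\colon Z\to Z'$ is an extension of minimal flows, then preimages of residual sets are residual.*

*Proof.* Suppose that $C\subseteq Z'$ is closed and $\phi^{-1}(C)$ has nonempty interior. Finitely many translates of $\phi^{-1}(C)$ cover $Z$. So finitely many translates of $C$ cover $Z'$, and $C$ has nonempty interior. Thus closed nowhere dense sets have nowhere dense preimages. ∎

**(C)** (Kuratowski–Ulam) *Let $f\colon E\to F$ be a continuous open surjection of separable metric spaces, and let $G\subseteq E$ be residual. Then $G\cap f^{-1}(w)$ is residual in $f^{-1}(w)$ for a residual set of $w\in F$.*

*Proof.* It suffices to treat dense open $G$. For each $B$ in a countable base of $E$, the open set $f(B\cap G)$ is dense in $f(B)$, so $f(B)\setminus f(B\cap G)$ is nowhere dense. If $w$ lies in none of these differences, then $G\cap f^{-1}(w)$ is dense and open in $f^{-1}(w)$. ∎

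The definition of a good point, applied to small balls about $x$, gives a lifting property:

$$
\text{if } y_n\to y\in Y_0 \text{ and } x\in X_y,\text{ then there are } x_n\in X_{y_n} \text{ with } x_n\to x. \tag{1}
$$

We work with the invariant subspaces

$$
X_0=\pi^{-1}(Y_0)\subseteq X,\qquad R=\bigcup_{y\in Y_0}X_y\times X_y\subseteq X^2 .
$$

By (A) and (B), $X_0$ is residual in $X$. The map $\pi\colon X_0\to Y_0$ is open by the definition of $Y_0$. For open $U,V\subseteq X_0$, the first projection of $(U\times V)\cap R$ is $U\cap\pi^{-1}(\pi(V))$, and the second is symmetric. Hence both projections $R\to X_0$ are open, and so is the natural map $R\to Y_0$.

## 3. The count

**Proposition 3.** *Assume (H). If $\Omega_1,\dots,\Omega_k$ are pairwise disjoint nonempty invariant open subsets of $R$, then $k\le N$.*

*Proof.* We find a set of at most $N$ pairs that meets every $\Omega_i$. Closures and boundaries of the $\Omega_i$ are taken in $R$.

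Say that a tuple $a=(a_1,\dots,a_m)\in X_y^m$ *dominates* a set $S\subseteq R$ if for every $x\in X_y$ there is $j$ with $(a_j,x)\in S$.

**Step 1. Some tuple $a$ dominates every $\Omega_i$.** This is the covering argument behind the weak mixing theorems of Glasner and van der Woude.

The second projection of $\Omega_i$ is a nonempty invariant open subset of $X_0$. Since every orbit is dense, it equals $X_0$. So, for a fixed $y\in Y_0$, the sets

$$
\{x\in X_y:(c,x)\in\Omega_i\},\qquad c\in X_y,
$$

form an open cover of the compact space $X_y$. Take a finite subcover for each $i$, and let $a\in X_y^m$ list all the points $c$ used.

The coordinates of any tuple in $\overline{Ta}\subseteq X^m$ lie in a single fibre.

**Step 2. If $b\in\overline{Ta}$ lies over a good point $y'$, then $b$ dominates every $\overline{\Omega_i}$.**

Let $t_na\to b$ and $x\in X_{y'}$. By (1) there are $x_n\in X_{t_ny}$ with $x_n\to x$. Since $\Omega_i$ is invariant, each $t_na$ dominates it. Hence there is $j$ such that $(t_na_j,x_n)\in\Omega_i$ for infinitely many $n$. In the limit, $(b_j,x)\in\overline{\Omega_i}$.

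**Step 3. A generic choice avoids the boundaries.**

The set $D=\bigcup_i\partial\Omega_i$ is nowhere dense in $R$. Apply (C) to the first projection $R\to X_0$. It shows that

$$
X_1=\bigl\{c\in X_0:\ (c,x)\notin D\text{ for a residual set of }x\in X_{\pi(c)}\bigr\}
$$

is residual in $X_0$, and hence in $X$.

Let $Z$ be a minimal subset of $\overline{Ta}$. Each coordinate map $Z\to X$ is an extension of minimal flows. By (B) and Baire's theorem, some $b\in Z$ has all its coordinates in $X_1$. This $b$ lies over a good point $y'$. By Baire's theorem in $X_{y'}$, there is $x\in X_{y'}$ with $(b_j,x)\notin D$ for all $j$.

By Step 2, the set

$$
\{(b_1,x),\dots,(b_m,x)\} \tag{2}
$$

meets every $\overline{\Omega_i}$. It avoids $D$, so it meets every $\Omega_i$.

**Step 4. Pigeonhole.**

Since $Z$ maps onto $Y$, it contains a tuple $b'$ over $y_*$. The coordinates of $b'$ form an almost periodic set, so at most $N$ of them are distinct. Equalities between coordinates persist on $\overline{Tb'}=Z$, so $b$ also has at most $N$ distinct coordinates. Thus the set (2) has at most $N$ elements. It meets $k$ disjoint sets, so $k\le N$. ∎

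## 4. Proof of Theorem 2

By Proposition 3, we can choose pairwise disjoint nonempty invariant open sets $\Omega_1,\dots,\Omega_k\subseteq R$ with $k$ as large as possible. Put

$$
G=\bigcup_{i=1}^k\bigl\{z=(x,x')\in\Omega_i:\ x\ne x'\text{ and }Tz\text{ is dense in }\Omega_i\bigr\}.
$$

**The set $G$ is residual in $R$.** Its complement is covered by the following countably many nowhere dense sets.

- *The set $R\setminus\bigcup_i\Omega_i$.* It is closed and invariant. Its interior is empty, since otherwise we could add that interior to the family.

- *The sets $\Omega_i\setminus TB$, where $B\subseteq\Omega_i$ is a nonempty member of a fixed countable base of $R$.* The open set $TB$ is dense in $\Omega_i$, since otherwise we could replace $\Omega_i$ by the two sets $TB$ and $\Omega_i\setminus\overline{TB}$.

- *The diagonal of $R$.* It is closed. If it had nonempty interior, some nonempty open $U\subseteq X$ would meet each good fibre in at most one point, and so would each translate of $U$. Finitely many translates cover $X$, so good fibres would be finite, contrary to assumption.

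**The sets $K_y$.** Apply (C) to $R\to Y_0$, and use (A). For a residual set of $y\in Y$, the set $G\cap X_y^2$ is residual in $X_y^2$. Fix such a $y$. The fibre $X_y$ has no isolated point $x$, since $(x,x)$ would be an isolated point of $X_y^2$ outside $G$. Mycielski's theorem therefore gives a dense countable union of Cantor sets $K_y\subseteq X_y$ whose pairs of distinct points all lie in $G$.

Let $z=(x,x')$ be such a pair, with $z\in\Omega_i$.

**Recurrence.** Let $W$ be an open neighbourhood of $z$ in $X^2$. The set $W\cap\Omega_i$ is infinite, because it contains a neighbourhood of $z$ in $X_y^2$. Its dense subset $W\cap Tz$ is therefore infinite too. So $z$ is recurrent.

**Proximality.** For $1\le l\le k$, put

$$
\delta_l=\inf\{d(u,v):(u,v)\in\Omega_l\}.
$$

Choose $\delta>0$ smaller than every nonzero $\delta_l$. This choice does not depend on $y$. If $d(x,x')<\delta$, then $\delta_i<\delta$, so $\delta_i=0$. Since $Tz$ is dense in $\Omega_i$,

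$$
\inf_{t\in T}d(tx,tx')=\delta_i=0 .
$$

This proves Theorem 2, and with it Theorem 1. ∎

## 5. Remarks

**The alternatives are exclusive.** Suppose that $X_y$ has $n$ points. Applying (1) along the dense orbit of $y$ shows that every good fibre has at most $n$ points. That a generic fibre is perfect when no fibre is finite, which we reproved in Section 4, appears in [1, Theorem 6.31].

**The proximal case.** If $N=1$, then $\Omega_1$ is dense in $R$, so $\delta_1=0$ and all of $K_y$ is strongly scrambled. If in addition $\pi$ is open, then $Y_0=Y$, and Proposition 3 says that the full relative product is topologically transitive. This recovers van der Woude's theorem for metric flows.

**Sharpness.** The action of $\mathrm{SL}_2(\mathbb Z)$ on the real projective line $\mathbb P^1$ is minimal and proximal. Let $T=\mathrm{SL}_2(\mathbb Z)\times\mathbb Z/N\mathbb Z$ act coordinatewise on $X=\mathbb P^1\times\mathbb Z/N\mathbb Z$, and let $Y$ be a point. Two points are proximal exactly when their second coordinates agree. Distinct points of an almost periodic set are never proximal, so (H) holds. The difference of the second coordinates splits $X^2$ into $N$ invariant open sets, so the bound in Proposition 3 is attained. For $N\ge2$ no dense subset of $X$ is strongly scrambled, so the restriction to distances less than $\delta$ cannot be dropped from Theorem 2.
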